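\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}

\title[Trees displayed by a normal network]{Short proofs for sets of phylogenetic trees displayed by a normal network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bordewich, Linz, and Semple showed that one can decide in polynomial time whether a set $\cP$ of rooted binary phylogenetic $X$-trees is the display set of a binary normal network and, if so, construct the unique such network. They also showed that every pair of rooted phylogenetic $X$-trees is displayed by some normal network, and they used cherry-picking sequences to characterise the sets of trees that a normal network can display, together with the minimum hybridisation number. We give short, self-contained proofs of all three theorems. The first follows from the fact that two leaves locate any tree vertex of a normal network, and the running time drops from $O(|X|^4|\cP|^2)$ to $O(|X|^2|\cP|)$. The second follows from a greedy construction that never creates a shortcut. The third is read off from an explicit description of the network associated with a sequence.
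\end{abstract}

\maketitle

\section{Introduction}

Different genes sampled from the same species often support different evolutionary trees. A phylogenetic network accounts for this conflict by displaying all of these trees at once. Any set of trees on a common leaf set can be accommodated in a tree-child network~\cite{linz19}. This is no longer true if shortcuts are forbidden, that is, if the network has to be normal in the sense of Willson~\cite{willson10}. Bordewich, Linz, and Semple~\cite{bls} asked which sets of trees a normal network can display, and answered the question in three logically independent theorems. Here we give a simpler proof of each. The references below serve to give credit, and no proof depends on them.

The first theorem \cite[Theorem~3.4]{bls} provides an algorithm that decides whether a set $\cP$ of binary trees on $X$ is exactly the set of binary trees displayed by a binary normal network, and that finds the network if it exists. The algorithm works upwards from the leaves in time $O(|X|^4|\cP|^2)$, and its proof recognises reticulated cherries through a lengthy case analysis. We prove the same guarantee for a different and faster algorithm. It is a stripped-down form of an earlier procedure of Willson~\cite{willson11} for the larger class of regular networks, which, followed by a check of its output, also solves the problem in polynomial time. The idea of working downwards and selecting maximal child clusters is his. However, Willson has to restrict each step to ``proper'' trees, those that agree with the network built so far along a whole path from the root, and his proof runs an induction along that path. We show that neither is needed for normal networks. The reason is the known fact that every tree vertex of a normal network is the unique least common ancestor of two leaves (see, for example,~\cite{hellmuth26}).

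The second theorem \cite[Theorem~4.2]{bls} says that any two trees on $X$ are displayed by a normal network. The original proof takes an extremal tree-child network and shortens one of its shortcuts by one of four rearrangements. We instead build the network directly, by splitting clusters of the two trees and merging clusters that intersect. If the clusters that have waited longest are merged first, then no shortcut arises. To our knowledge, this construction is new.

The third theorem \cite[Theorem~5.7]{bls} treats arbitrary sets of trees using a variant of the cherry-picking sequences of Humphries et al.~\cite{humphries13}. Its original proof builds on, and extends, two lemmas of Linz and Semple~\cite{linz19}, and traces tree paths separately for the two directions. The passage between sequences and tree-child networks is due to~\cite{linz19} (see also~\cite{janssen21}). We write the network of a sequence with one path for each leaf, as Zhang et al.~\cite{zhang23} do for their lineage taxon strings. In this form, ancestry can be read from the sequence, and the pattern forbidden in~\cite{bls} is seen at once to describe a shortcut.

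Section~\ref{sec:prelim} fixes terminology and proves the fact about two leaves. Sections~\ref{sec:tight}, \ref{sec:two}, and~\ref{sec:seq} prove the three theorems and can be read in any order. In Section~\ref{sec:cost}, a short count recovers the remaining result of~\cite{bls}, which separates tree-child from normal networks.

\section{Preliminaries}\label{sec:prelim}

Our terminology agrees with that of~\cite{bls}. All trees and networks are rooted, $X$ is a set of size $n\ge 1$, and sets of trees are non-empty.

\noindent{\bf Networks.} A {\it phylogenetic network} $\cN$ on $X$ is an acyclic digraph without parallel edges that has exactly one vertex of in-degree zero, the {\it root}, and three kinds of vertices. {\it Tree vertices} have in-degree at most one and out-degree two, {\it reticulations} have in-degree at least two and out-degree one, and {\it leaves} have in-degree one and out-degree zero. The set of leaves is $X$. If $n=1$, a single vertex is also allowed. The network is {\it binary} if all reticulations have in-degree two. Its {\it hybridisation number} $h(\cN)$ is the sum of $d^-(v)-1$ over all reticulations $v$, where $d^-(v)$ is the in-degree of $v$. Equating the sums of the in-degrees and out-degrees shows that $\cN$ has $n-1+h(\cN)$ tree vertices.

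If there is a directed path from $u$ to $v$, possibly with $u=v$, then $u$ is an {\it ancestor} of $v$, the vertex $v$ is a {\it descendant} of $u$, and the two are {\it comparable}. The {\it cluster} $C(v)$ is the set of leaves that are descendants of $v$.

\noindent{\bf Trees.} A {\it phylogenetic $X$-tree} $\cT$ is a rooted tree with leaf set $X$ whose non-leaf vertices have at least two children. It is {\it binary} if they all have exactly two. We identify the vertices of $\cT$ with their clusters, and so speak of the {\it children} of a cluster in $\cT$. A phylogenetic $X$-tree {\it refines} $\cT$ if it has every cluster of $\cT$. For a non-empty $Y\subseteq X$, the {\it restriction} $\cT|Y$ is the phylogenetic $Y$-tree whose clusters are the non-empty intersections of $Y$ with clusters of $\cT$. Two distinct leaves with a common parent form a {\it cherry}.

\noindent{\bf Tree-child and normal networks.} A network is {\it tree-child} if every non-leaf vertex has a child of in-degree one. In that case, each vertex $v$ has a {\it tree path}, a directed path from $v$ to a leaf on which all vertices after $v$ have in-degree one. We fix one such path for each $v$ and call its last vertex $\ell(v)$. Walking upwards from $\ell(v)$, there is no choice until $v$ is reached. Hence
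\begin{equation}\label{eq:comparable}
\text{every ancestor of $\ell(v)$ is comparable with $v$.}
\end{equation}
An edge $(u,v)$ is a {\it shortcut} if some other directed path leads from $u$ to $v$. Thus a network has a shortcut if and only if two distinct parents of some reticulation are comparable. A tree-child network without shortcuts is {\it normal}.

In a normal network with $n\ge2$, neither child of the root is a reticulation, as the root is comparable with every vertex. The tree paths from these two children and from the reticulations end in distinct leaves, so there are at most $n-2$ reticulations~\cite{bickner12,mcdiarmid15}.

\noindent{\bf Displaying.} A {\it switching} $S$ of a tree-child network $\cN$ is a spanning tree obtained by keeping one incoming edge at each non-root vertex. Let $C_S(v)$ be the set of leaves below $v$ in $S$. Since $S$ contains every tree path, its leaf set is $X$ and
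$$\ell(v)\in C_S(v)\subseteq C(v).$$
Contracting the edge out of each vertex that has only one child in $S$ gives a binary phylogenetic $X$-tree $\cT_S$, whose clusters are the sets $C_S(v)$. The trees $\cT_S$ form the {\it display set} of $\cN$, and $\cN$ {\it displays} a phylogenetic $X$-tree if some $\cT_S$ refines it. This is equivalent to the definition by embeddings, since every embedding extends to a switching.

A set $\cP$ of phylogenetic $X$-trees is {\it normal compatible} if some normal network $\cN$ on $X$ displays all of its members, and $h_{\rm n}(\cP)$ is then the least value of $h(\cN)$ over such networks. The corresponding minimum over tree-child networks is $h_{\rm tc}(\cP)$.

\begin{lemma}\label{l:two-leaves}
Let $\cN$ be a normal network.
\begin{enumerate}[{\rm (i)}]
\item If distinct vertices $u$ and $u'$ share a parent or a child, then $\ell(u)\notin C(u')$.
\item If $v$ is a tree vertex with children $v_1$ and $v_2$, then every vertex whose cluster contains $\ell(v_1)$ and $\ell(v_2)$ is an ancestor of $v$.
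\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ and $u'$ were comparable, one of the edges joining them to the shared vertex would be a shortcut. So (i) follows from~\eqref{eq:comparable}. A vertex as in (ii) is a descendant of neither $v_1$ nor $v_2$ by (i), and so it is a proper ancestor of both by~\eqref{eq:comparable}. As one of $v_1$ and $v_2$ has no parent other than $v$, part (ii) follows.
\end{proof}

\section{Recognising the display set of a binary normal network}\label{sec:tight}

Let $\cP$ be a set of binary phylogenetic $X$-trees. Call $A$ a {\it $\cP$-child} of $C$ if some tree in $\cP$ has $C$ as a cluster and $A$ as a child of $C$. The following algorithm builds one candidate network and then tests it.

\medskip
\noindent{\sc Largest Children}\\
{\bf Input:} A set $\cP$ of binary phylogenetic $X$-trees.\\
{\bf Output:} A binary normal network with display set $\cP$, or {\it no}.
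\begin{enumerate}[{\bf Step 1.}]
\item Begin with the digraph whose only vertex is the set $X$. While some vertex $C$ with $|C|\ge2$ has no outgoing edges, take a largest $\cP$-child $A$ of $C$, and a largest $\cP$-child $B$ of $C$ subject to $B\not\subseteq A$. Add the edges $(C,A)$ and $(C,B)$, creating the vertices $A$ and $B$ if they are not yet present. Return {\it no} if the number of vertices ever exceeds $3n$.
\item For each vertex $C$ of in-degree at least two, redirect its incoming edges to a new vertex whose only child is $C$. Rename each $\{x\}$ as $x$, and call the result $\cN$.
\item If $\cN$ is a binary normal network with exactly $\log_2|\cP|$ reticulations, list the trees of its switchings, and return $\cN$ if they form the set $\cP$. In all other cases, return {\it no}.
\end{enumerate}

\noindent The sets $A$ and $B$ always exist, since $C$ is a cluster of some tree in $\cP$ and is the union of its two children in that tree. The next lemma shows that they are the right choice. Parts (i) and (iii) are known~\cite{iersel10,willson10,willson12}, and the switching used for (ii) is borrowed from~\cite[Lemma~3.3]{willson11}.

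\begin{lemma}\label{l:children}
Let $\cP$ be the display set of a normal network.
\begin{enumerate}[{\rm (i)}]
\item The tree vertices and leaves have pairwise distinct clusters.
\item If $v$ is a tree vertex with children $v_1$ and $v_2$, then $C(v)$ has exactly two inclusion-maximal $\cP$-children, namely $C(v_1)$ and $C(v_2)$.
\item Distinct switchings give distinct trees.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:two-leaves}, the cluster of a tree vertex has at least two elements, and tree vertices with equal clusters are ancestors of each other. This proves (i).

For (ii), let $S$ be any switching such that $C(v)$ is a cluster of $\cT_S$. Then $C(v)=C_S(u)$ for a vertex $u$ that has two children $u_1$ and $u_2$ in $S$, and so
$$\{\ell(u_1),\ell(u_2)\}\subseteq C(v)\subseteq C(u).$$
By Lemma~\ref{l:two-leaves}(ii), each of $u$ and $v$ is an ancestor of the other. Hence $u=v$, and the children of $C(v)$ in $\cT_S$ are $C_S(v_1)\subseteq C(v_1)$ and $C_S(v_2)\subseteq C(v_2)$. Both bounds are attained. Indeed, let every proper descendant of $v_i$ keep a parent that is a descendant of $v_i$, and let every other proper descendant of $v$ keep a parent that is a descendant of $v$. Any such switching $S$ has $C_S(v)=C(v)$ and $C_S(v_i)=C(v_i)$. Lastly, neither of $C(v_1)$ and $C(v_2)$ contains the other by Lemma~\ref{l:two-leaves}(i).

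For (iii), suppose that $S$ and $S'$ keep different parents $u$ and $u'$ of a reticulation $r$. Then $C_S(u)$ and $C_{S'}(u')$ both contain $\ell(r)$, but neither contains the other by Lemma~\ref{l:two-leaves}(i). So they are not clusters of the same tree.
\end{proof}

\begin{theorem}\label{t:tight}
Let $\cP$ be a set of binary phylogenetic $X$-trees. In time $O(|X|^2|\cP|)$, {\sc Largest Children} decides whether $\cP$ is the display set of a binary normal network. If it is, then this network is unique and the algorithm returns it.
\end{theorem}

\begin{proof}
By Step~3, any network that is returned is binary and normal, and has display set $\cP$. Conversely, let $\cM$ be any such network, with $k$ reticulations say. Contract the edge out of each reticulation of $\cM$. As the child of a reticulation has in-degree one, the vertices of the resulting digraph $\cM'$ correspond to the $2n-1+k\le 3n$ tree vertices and leaves of $\cM$. By Lemma~\ref{l:children}(i), we may name them by their clusters. By Lemma~\ref{l:children}(ii), Step~1 adds to each vertex that it processes exactly the outgoing edges of that vertex in $\cM'$. So Step~1 builds $\cM'$, and Step~2 restores $\cM$. By Lemma~\ref{l:children}(iii), $|\cP|=2^k$, and so Step~3 returns $\cM$. Since $\cM$ was arbitrary, it is unique.

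For the running time, Step~1 processes $O(n)$ sets $C$. In each tree, a single pass that counts the leaves inside and outside $C$ below each vertex locates $C$ if it is present. Thus $A$ and $B$ are found in time $O(n|\cP|)$, and they are looked up in time $O(n)$ in a trie of characteristic vectors. As $\cN$ has size $O(n)$, a search from each vertex tests normality in time $O(n^2)$. Step~3 then lists only $|\cP|$ switchings. Write each tree as a bracket string, ordering children by their least leaves in a fixed order of $X$. Radix sort now compares the two lists of trees in time $O(n^2+n|\cP|)$.
\end{proof}

\section{Every pair of phylogenetic trees is normal compatible}\label{sec:two}

Let $\cT$ and $\cT'$ be binary phylogenetic $X$-trees. We grow a digraph downwards from its root. Each vertex has a label $(A,B)$, where $A$ is empty or a cluster of $\cT$, and $B$ is empty or a cluster of $\cT'$. Each vertex is either {\it paired}, meaning that $A\cap B\ne\emptyset$, or {\it single}, meaning that exactly one of $A$ and $B$ is empty. A {\it sink} is a vertex that does not yet have a child.

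\medskip
\noindent{\sc Split and Merge}\\
Begin with one vertex labelled $(X,X)$. Apply the following operations, one per unit of time and in any order, until neither is possible.

\smallskip
\noindent{\bf Split.} Take a paired sink whose label $(A,B)$ is not of the form $(\{x\},\{x\})$.
\begin{enumerate}[{\bf (a)}]
\item If $A$ has children $A_1$ and $A_2$ in $\cT$ with $A_2\cap B=\emptyset$, give the sink two new children labelled $(A_1,B)$ and $(A_2,\emptyset)$. Failing that, if $B$ has children $B_1$ and $B_2$ in $\cT'$ with $A\cap B_2=\emptyset$, use the labels $(A,B_1)$ and $(\emptyset,B_2)$.
\item Otherwise, index the children of $A$ and of $B$ so that $A_1\cap B_1$ and $A_2\cap B_2$ are non-empty, and give the sink two new children labelled $(A_1,B_1)$ and $(A_2,B_2)$.
\end{enumerate}
\noindent{\bf Merge.} Among all pairs of sinks labelled $(A,\emptyset)$ and $(\emptyset,B)$ with $A\cap B\ne\emptyset$, take one whose creation times have the least sum. Give the two sinks a new common child, give that child a new child, and label both new vertices $(A,B)$.
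\medskip

To see that (b) is possible, note that (a) applies if $A$ or $B$ is a singleton. So in (b) the sets $A_i\cap B_j$ form a $2\times2$ array with a non-empty entry in every row and column, and one of its diagonals therefore has two non-empty entries.

The purpose of the rule in Merge is to maintain the following invariant.

\begin{lemma}\label{l:invariant}
At every stage, if a sink $s$ has label $(A,\emptyset)$ and parent $p$, then no descendant of $p$ has a second coordinate that meets $A$. The same holds with the coordinates interchanged.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first statement. It holds when $s$ is created, by the condition in (a). A later split preserves it, since the coordinates of the new vertices are subsets of those of their parent.

Suppose that it first fails when sinks $a\ne s$ and $b$, labelled $(A',\emptyset)$ and $(\emptyset,B')$, are merged. Then $B'$ meets $A$, and $a$ or $b$ is a descendant of $p$. As the statement held before, $b$ is not, and so $a$ is. Since $s$ is a sink, while $p$ and its other child are paired, $a$ is a proper descendant of that other child. Hence $a$ was created later than $s$. But then Merge would have preferred the pair $s,b$ to the pair $a,b$.
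\end{proof}

\begin{theorem}\label{t:two}
Any two phylogenetic $X$-trees are displayed by a binary normal network on $X$.
\end{theorem}

\begin{proof}
Replace the trees by binary refinements $\cT$ and $\cT'$, and run {\sc Split and Merge}. Throughout, the non-empty first coordinates of the sinks partition $X$, as do the non-empty second coordinates. A split properly refines at least one of these partitions, and a merge keeps both and reduces the number of sinks. So the process stops, and every paired sink then has a label $(\{x\},\{x\})$. Suppose that a single sink remains, say with label $(A,\emptyset)$, and let $x\in A$. The sink with $x$ in its second coordinate does not have $x$ in its first, so it is single and a merge is still possible, a contradiction. Hence the sinks correspond to the elements of $X$.

Name the sinks accordingly and suppress the single vertices, each of which has one parent and one child, to obtain $\cN$. When two sinks are merged, Lemma~\ref{l:invariant} shows that neither is a descendant of the parent of the other. So their parents are distinct and incomparable, and they remain so because edges are only ever directed into new vertices. Thus $\cN$ is a binary phylogenetic network without shortcuts. Every non-leaf vertex was given a paired child of in-degree one, and so $\cN$ is normal.

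Now keep, at each reticulation, the edge that came through the vertex labelled $(A,\emptyset)$. In this switching, the first coordinate of each non-leaf vertex is either passed on unchanged to its only child or divided into its two children in $\cT$. Hence the switching gives $\cT$. Symmetrically, the opposite switching gives $\cT'$.
\end{proof}

As observed in~\cite{bls}, the theorem fails for the three binary trees on three leaves. Indeed, by Lemma~\ref{l:two-leaves}(ii) applied to the root, a normal network on three leaves has two leaves that form a cherry in no tree of its display set.

\section{Normal compatibility and cherry-picking sequences}\label{sec:seq}

We first recall the definitions from~\cite{bls}. To {\it pick} an ordered pair $(x,y)$ in a phylogenetic $Y$-tree $\cT$ is to replace $\cT$ by $\cT|(Y-\{x\})$ if $\{x,y\}$ is a cherry of $\cT$, and to do nothing otherwise. Consider a sequence
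$$\sigma=(x_1,y_1),\ldots,(x_s,y_s),(x_{s+1},-)$$
with all $x_i$ and $y_i$ in $X$. Its {\it weight} is $w(\sigma)=s+1-n$. It {\it reduces} a phylogenetic $X$-tree if picking its first $s$ pairs in turn leaves only the vertex $x_{s+1}$. It is a {\it normal cherry-picking sequence} for $\cP$ if it reduces every tree in $\cP$ and has the following two properties.

\smallskip
\noindent{\bf (TC)} If $i<j\le s$, then $x_i\ne y_j$.

\noindent{\bf (N)} There are no indices $i_1<\cdots<i_m\le s$ such that either $m=2$ and the two indexed pairs are equal, or $m>2$ and
\begin{enumerate}[{\rm (a)}]
\item $x_{i_1}=x_{i_m}$,
\item $x_{i_1}$ occurs in none of the pairs indexed by $i_2,\ldots,i_{m-1}$,
\item $x_{i_2},\ldots,x_{i_{m-1}}$ are distinct, and
\item for each $j<m$, the pairs indexed by $i_j$ and $i_{j+1}$ share an element.
\end{enumerate}

Call $\sigma$ {\it standard} if $X=\{x_1,\ldots,x_{s+1}\}$ and $x_i\notin\{y_i,\ldots,y_s,x_{s+1}\}$ for all $i\le s$. For a standard sequence, define $\cN(\sigma)$ as follows. Take new vertices $t_1,\ldots,t_s$ and, for each $y\in X$, a new vertex $r_y$. Form a directed path $Q_y$ that starts at $r_y$, visits the vertices $t_i$ with $y_i=y$ in decreasing order of $i$, and ends at $y$. Add the edges $(t_i,r_{x_i})$ for all $i\le s$. Lastly, delete $r_{x_{s+1}}$ and suppress each $r_x$ of in-degree one.

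Write $i\to j$ if $i<j\le s$ and $y_i\in\{x_j,y_j\}$. In this case, $t_i$ lies on $Q_{x_j}$ or below $t_j$ on $Q_{y_j}$. Conversely, suppose that $t_i$ is the first of $t_1,\ldots,t_s$ to follow $t_j$ on a directed walk. Then either $y_i=y_j$ and $i<j$, or $y_i=x_j$, which also forces $i<j$ as $\sigma$ is standard. So $\cN(\sigma)$ is acyclic, and
\begin{equation}\label{eq:chain}
\text{$t_i$ is a proper descendant of $t_j$ if and only if $i\to\cdots\to j$.}
\end{equation}
The next two lemmas are a version of the correspondence in~\cite{linz19}.

\begin{lemma}\label{l:onto}
The digraphs $\cN(\sigma)$, for standard sequences $\sigma$, are exactly the tree-child networks on $X$. Moreover, $h(\cN(\sigma))=w(\sigma)$.
\end{lemma}

\begin{proof}
The only vertex of $\cN(\sigma)$ with in-degree zero is the former child of $r_{x_{s+1}}$. There are no parallel edges as $x_i\ne y_i$, and each non-leaf vertex is followed on its path $Q_y$ by a vertex of in-degree one. So $\cN(\sigma)$ is a tree-child network. The $s$ edges $(t_i,r_{x_i})$ have $n-1$ distinct heads, and so $h(\cN(\sigma))=s-(n-1)$.

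Conversely, in a tree-child network $\cN$, mark one edge from each non-leaf vertex to a child of in-degree one. The marked edges partition the vertices into paths, each of which we name after the leaf at which it ends. Reticulations occur only as first vertices of these paths, and every unmarked edge leads from a tree vertex to the first vertex of a path. List the tree vertices as $t_1,\ldots,t_s$, with descendants before ancestors. Let $y_i$ name the path containing $t_i$, let $x_i$ name the path entered by the unmarked edge out of $t_i$, and let $x_{s+1}$ name the path containing the root. Every path other than that of the root is entered by an unmarked edge, and all vertices on the path named $x_i$ are proper descendants of $t_i$. So the resulting sequence $\sigma$ is standard, and $\cN=\cN(\sigma)$ by construction.
\end{proof}

\begin{lemma}\label{l:reduces}
A standard sequence $\sigma$ reduces a phylogenetic $X$-tree $\cT$ if and only if $\cN(\sigma)$ displays $\cT$.
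\end{lemma}

\begin{proof}
A switching of $\cN(\sigma)$ amounts to a subsequence $\tau$ of $\sigma$ in which each element of $X$ is a first coordinate exactly once, and the tree that it gives is $\cN(\tau)$. If $\tau$ consists of $(x,y)$ followed by $\tau'$, then $\tau'$ is standard on $X-\{x\}$, and $\cN(\tau)$ arises from $\cN(\tau')$ by replacing the leaf $y$ with the cherry $\{x,y\}$.

Suppose that $\sigma$ reduces $\cT$. Let $\tau$ consist of the pairs that actually delete a leaf, followed by $(x_{s+1},-)$. We show by induction on $n$ that $\cN(\tau)$ refines $\cT$, the case $n=1$ being trivial. With $(x,y)$ and $\tau'$ as above, $\cN(\tau')$ refines $\cT|(X-\{x\})$ by induction. Every non-singleton cluster of $\cT$ contains both or neither of $x$ and $y$, and is therefore a cluster of $\cN(\tau)$.

Conversely, suppose that some $\cN(\tau)$ refines $\cT$, and apply $\sigma$ to $\cT$. As $x_{s+1}$ is never deleted, it suffices to show that $x$ is absent once a pair $(x,y)$ of $\tau$ has been processed. Let $\cT|Y$ be the tree just before this pair. By induction along $\tau$, the set $Y$ contains no first coordinate of an earlier pair of $\tau$, and $y\in Y$ by (TC). So, if $x\in Y$, then $\{x,y\}$ is a cherry of $\cN(\tau)|Y$. This tree refines $\cT|Y$, so $\{x,y\}$ is a cherry of $\cT|Y$, and $x$ is deleted.
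\end{proof}

\begin{lemma}\label{l:normal}
A standard sequence $\sigma$ satisfies {\rm (N)} if and only if $\cN(\sigma)$ is normal.
\end{lemma}

\begin{proof}
The parents of a reticulation $r_x$ are the vertices $t_i$ with $x_i=x$. So, by~\eqref{eq:chain}, $\cN(\sigma)$ has a shortcut if and only if there is a chain $i_1\to\cdots\to i_m$ with $m\ge2$ and $x_{i_1}=x_{i_m}$.

Take a shortest such chain. If $m=2$, then $y_{i_1}\ne x_{i_1}=x_{i_2}$ gives $y_{i_1}=y_{i_2}$, and the two pairs are equal. If $m>2$, then (a) and (d) hold, and $x_{i_1},\ldots,x_{i_{m-1}}$ are distinct by minimality. With (TC), this gives (b) and (c). In both cases, (N) fails.

Conversely, any indices that violate (N) form such a chain. This is clear for $m=2$. For $m>2$ and $j<m$, we have $x_{i_j}\ne x_{i_{j+1}}$ by (a)--(c), and $x_{i_j}\ne y_{i_{j+1}}$ by (TC). So the shared element in (d) is $y_{i_j}$, that is, $i_j\to i_{j+1}$.
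\end{proof}

\begin{theorem}\label{t:seq}
A set $\cP$ of phylogenetic $X$-trees, binary or not, is normal compatible if and only if it has a normal cherry-picking sequence. In that case, $h_{\rm n}(\cP)$ is the minimum weight of such a sequence.
\end{theorem}

\begin{proof}
From a normal cherry-picking sequence for $\cP$, remove each pair $(x_i,y_i)$ that changes no tree. This preserves (TC) and (N), does not increase the weight, and leaves a standard sequence. Hence only standard sequences need to be considered. By Lemmas~\ref{l:onto}--\ref{l:normal}, the map $\sigma\mapsto\cN(\sigma)$ takes the standard normal cherry-picking sequences for $\cP$ onto the normal networks that display $\cP$, and it takes weight to hybridisation number.
\end{proof}

\section{The cost of forbidding shortcuts}\label{sec:cost}

We finish with \cite[Proposition~6.1]{bls}. Let $X=\{1,\ldots,n\}$ with $n\ge3$. Let $\cT_1$ be the caterpillar whose non-singleton clusters are $\{1,\ldots,j\}$ for $2\le j\le n$, and let $\cT_2$ be the caterpillar whose non-singleton clusters are $X$ and $\{2,\ldots,j\}$ for $3\le j\le n$.

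\begin{proposition}
We have $h_{\rm tc}(\{\cT_1,\cT_2\})=1$ and $h_{\rm n}(\{\cT_1,\cT_2\})=n-2$.
\end{proposition}

\begin{proof}
The two trees are distinct, and both are reduced by the standard sequence $(1,2),(2,3),\ldots,(n-1,n),(1,n),(n,-)$ of weight one. So Lemmas~\ref{l:onto} and~\ref{l:reduces} give the first equality.

Let $S_1$ and $S_2$ be switchings of a normal network $\cN$ that give $\cT_1$ and $\cT_2$. Both contain the two edges out of the root. Name the children of the root $v_1$ and $v_2$ so that $C_{S_2}(v_1)=\{1\}$. Then $\ell(v_1)=1$, and $1\notin C(v_2)$ by Lemma~\ref{l:two-leaves}(i). The $n-2$ non-root vertices with two children in $S_2$ are descendants of $v_2$, and so are not ancestors of $1$. On the other hand, the $n-1$ vertices with two children in $S_1$ are all ancestors of $1$. Counting tree vertices gives $n-1+h(\cN)\ge (n-1)+(n-2)$, that is, $h(\cN)\ge n-2$. The network of Theorem~\ref{t:two} attains this bound, as it is binary and has at most $n-2$ reticulations.
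\end{proof}

\end{document}
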